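\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{teor}{Theorem}
\newtheorem{prop}[teor]{Proposition}
\newtheorem{lema}[teor]{Lemma}
\theoremstyle{definition}
\newtheorem{nota}{Remark}
\newcommand{\re}{\mathbb R}
\newcommand{\ce}{\mathbb C}
\newcommand{\hC}{\widehat{\mathbb C}}
\newcommand{\Hy}{\mathcal H^3}
\newcommand{\oH}{\overline{\mathcal H}{}^3}
\newcommand{\oM}{\overline M}
\newcommand{\E}{\mathcal E}

\begin{document}

\title{Minimal surfaces, CMC foliations and mean curvature flow in nearly Fuchsian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\oM\cong\re\times S$ be a complete hyperbolic $3$-manifold in which the closed surface $S$ has principal curvatures in $(-1,1)$. If $S$ is minimal, it is the only closed minimal surface of $\oM$ and it attracts the mean curvature flow of every graph. Moreover, $\oM$ is then conjectured to be foliated by surfaces of constant mean curvature. We prove that all three statements are false when $S$ is not assumed to be minimal. There are counterexamples in every large genus. Under a fixed bound $\kappa<1$ on the principal curvatures, the number of stable minimal surfaces isotopic to $S$ can grow exponentially with the genus.
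\end{abstract}

\section{Introduction}

A family of hypersurfaces $F_t:M\to\oM$ of a Riemannian manifold is a mean curvature flow (MCF) when
\begin{equation}\label{mcf}
\frac{\partial F}{\partial t}=\vec H .
\end{equation}
Our {\it sign conventions} are as follows. Given a unit normal $N$, the Weingarten map is $AX=-\overline\nabla_XN$, its eigenvalues $k_i$ are the principal curvatures, $H={\rm tr}A$ and $\vec H=HN$. On the boundary of a domain we always use the inner normal, so that balls have $H>0$.

Ecker and Huisken \cite{EH1,EH2} proved two kinds of theorems for entire graphs in Euclidean space: the flow exists for all time and, under conditions at infinity, it has a limit after rescaling. Unterberger \cite{Un} obtained existence and convergence in hyperbolic space. Borisenko and Miquel \cite{BM} extended this to the warped products $M\times_\varphi\re$; see \cite{FLS} for recent work with asymptotic boundary data. Convergence in \cite{BM} rests on the fact that, in negative curvature, the distance from the flow to a totally geodesic hypersurface decays exponentially. This fact also applies to the Fuchsian manifolds $\re\times_{\cosh}S$, with $S$ a closed hyperbolic surface, where the flow of graphs was studied in \cite{HZZ,HLZ1}.

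It is natural to ask what survives when $S$ is not totally geodesic. Graphs over $S$ make sense as long as the normal geodesics do not focus, and in curvature $-1$ this is guaranteed by $|k_i|<1$. A complete hyperbolic manifold $\oM\cong\re\times S$ in which the closed orientable surface $S$ satisfies $|k_i|<1$ is called {\it nearly Fuchsian}. Its metric is
\begin{equation}\label{metric}
dr^2+g\big((\cosh r\,I+\sinh r\,A)\,\cdot\,,(\cosh r\,I+\sinh r\,A)\,\cdot\,\big),
\end{equation}
which is the warped product above when $A=0$. If $S$ can moreover be taken minimal, $\oM$ is called {\it almost Fuchsian}. We consider the following statements.

\smallskip
(U) $\oM$ contains only one closed minimal surface.

(F) $\oM$ is foliated by closed surfaces of constant mean curvature (CMC).

(B) The flows of all the graphs $r=u(x)$ over $S$ approach one and the same surface.
\smallskip

For almost Fuchsian manifolds, (U) is a theorem of Uhlenbeck \cite{Uh}, and her barriers $r={\rm constant}$ also give (B). For them (F) is a conjecture attributed to Thurston. It is known far out in the ends \cite{MP} and near the Fuchsian case \cite{CMS,HLZ2}.

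The minimality of $S$ was long expected to be unnecessary. Andrews \cite{And} proposed a flow intended to make $S$ minimal while keeping $|k_i|<1$, and (F) was announced for all nearly Fuchsian manifolds in the preprint \cite{HW1}. Nguyen, Schlenker and Seppi \cite{NSS} then showed that the two classes of manifolds are different. Their examples come from minimal surfaces with $\max|k_i|=1$, for which Uhlenbeck's argument still gives (U). As far as we know, none of (U), (F), (B) had been decided for nearly Fuchsian manifolds.

Here we show that all three are false. {\it There is a constant $\kappa<1$ such that, for every sufficiently large genus, there is a nearly Fuchsian manifold $\oM$ with $|k_i|\le\kappa$ on $S$ and with the following properties.}
\begin{itemize}
\item {\it $\oM$ contains two disjoint stable minimal surfaces isotopic to $S$, and each connected $d$-sheeted covering of $\oM$ contains at least $2^d$ stable minimal surfaces isotopic to the lift of $S$} (Theorem \ref{many}).
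\item {\it Every foliation of $\oM$ by closed surfaces has a leaf on which $\max H-\min H>1$} (Theorem \ref{nofol}).
\item {\it For large $R$, the flows of the constant graphs $r=R$ and $r=-R$ stay a definite distance apart for all time} (Theorem \ref{flow}).
\end{itemize}
The non-uniqueness also occurs for embedded surfaces in closed hyperbolic $3$-manifolds (Theorem \ref{closed}). We do not decide (F) for almost Fuchsian manifolds. Our results show that any proof of it must use the minimality of $S$.

Three known ideas enter the proof. Curves at infinity that span several minimal surfaces go back to Anderson \cite{An}. Catenoidal barriers and groups generated by reflections were used by Wang \cite{Wa} and by Huang and Wang \cite{HW2} to find quasi-Fuchsian manifolds with many minimal surfaces. Finally, Epstein \cite{Ep} expressed the condition $|k_i|<1$ as an inequality for a conformal metric at infinity, which appears below as \eqref{E}. The new point is that this inequality has explicit solutions on an arbitrarily thin ring interrupted by a much thinner gap (Lemma \ref{phi}). We then close up the resulting surface without losing the curvature bound, and obstruct the foliations with a pair of linked strict barriers.

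Section \ref{prel} fixes the notation and quotes two known lemmas. In section \ref{setting} we construct the barriers, the curve at infinity and a complete surface spanning it. In section \ref{closing} we pass to closed surfaces. Sections \ref{secmin}, \ref{secfol} and \ref{secflow} disprove (U), (F) and (B) respectively, and the appendix deals with closed ambient spaces.

\section{Preliminaries}\label{prel}

We use the upper half-space model $\Hy=\{(p,z):p\in\ce,\ z>0\}$ and its compactification $\oH=\Hy\cup\hC$. The {\it trace} of a subset of $\oH$ is its intersection with $\hC$. If a surface has Euclidean unit normal $\nu$, with vertical component $\nu_z$, and Euclidean principal curvatures $k_i^e$, then its hyperbolic principal curvatures are
\begin{equation}\label{conf}
k_i=z\,k_i^e+\nu_z .
\end{equation}
If two domains $E\subset E'$ with $C^2$ boundaries have a common boundary point, then at that point
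\begin{equation}\label{comp}
H_{\partial E}\ge H_{\partial E'} .
\end{equation}

\begin{lema}[\cite{Ep}, see also \cite{ES}]\label{epstein}
A complete connected surface $\widetilde S$ immersed in $\Hy$ with $|k_i|\le\kappa<1$ is a properly embedded plane, and its normal exponential map is a diffeomorphism onto $\Hy$. If a torsion-free discrete group $\Gamma\subset PSL_2(\ce)$ preserves $\widetilde S$ and each of its sides, and $S=\widetilde S/\Gamma$ is compact, then $\Gamma$ is quasi-Fuchsian.
\end{lema}

In this situation $\oM=\Hy/\Gamma$ is nearly Fuchsian. The limit set $\Lambda$ of $\Gamma$ is a Jordan curve, which bounds two invariant discs $\Omega^\pm\subset\hC$. The quotient $(\oH\setminus\Lambda)/\Gamma\cong[-1,1]\times S$ compactifies $\oM$. We take the signed distance $r$ to $S$ to be positive on the side of $\Omega^+$. With respect to $-\partial_r$, its level sets have principal curvatures $\tanh(r+{\rm artanh}\,k_i)$. Hence $\{|r|\le R\}$ has strictly convex boundary when $\tanh R>\kappa$.

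By a {\it fibre} we mean an embedded surface isotopic to $S$. Equivalently, it is a closed embedded surface whose inclusion in $\oM$ is a homotopy equivalence. The preimage of a fibre in $\Hy$ accumulates exactly on $\Lambda$. It divides $\oH\setminus\Lambda$ into two connected and simply connected sets: the {\it positive side}, which contains $\Omega^+$, and the {\it negative side}, which contains $\Omega^-$.

\begin{lema}[cf. \cite{MSY} and \cite{HS}, \S\S5--6]\label{exist}
Let $W\subset\oM$ be compact and equal to the intersection of finitely many closed domains whose boundaries are smooth, mutually transverse and have $H\ge0$. Suppose that the interior of $W$ contains a fibre and that every component of $\oM\setminus W$ is unbounded. Then $W$ contains a fibre which is a stable minimal surface.
\end{lema}

This is the theorem on least area surfaces in the isotopy class of an incompressible surface, in a compact irreducible manifold with sufficiently convex boundary. Here $W$ is irreducible because a sphere in its interior bounds a ball of $\oM$, and this ball cannot contain an unbounded set. The other alternative in that theorem is a doubly covered one-sided surface. It does not occur, because $\oM$ is diffeomorphic to an open subset of $\re^3$.

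\section{The geometric setting}\label{setting}

\subsection{The barriers}

\begin{lema}\label{tube}
There are numbers $h>1$ and $w\in(0,1)$, and a compact set $T\subset\oH$, with these properties:
\begin{itemize}
\item[(i)] $T\cap\Hy$ is a domain with connected interior and smooth boundary, and $H_{\partial T}\le-h$;
\item[(ii)] the trace of $T$ consists of the round discs $\{|p|\le1-w\}$ and $\{|p|\ge1+w\}\cup\{\infty\}$;
\item[(iii)] the geodesic from $0$ to $\infty$ lies in the interior of $T$.
\end{itemize}
\end{lema}

\begin{proof}
For $b\in(0,1)$ consider the classical elastic curve $(x,z)$ defined by
$$x'=\cos\vartheta,\qquad z'=-\sin\vartheta,\qquad \vartheta'=2(1+b)z,\qquad (x,z,\vartheta)(0)=(0,1,0).$$
It has the first integral $\cos\vartheta=(1+b)z^2-b$. While $z>0$, the angle $\vartheta$ increases and stays below $\arccos(-b)$. So $z$ decreases to $0$ in finite length, and $x$ first increases and then decreases. Putting $z=\cos t$ and $y=\sin^2t$, the final value of $x$ is
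$$X(b)=\int_0^1\cot\vartheta\,dz=\int_0^{\pi/2}\frac{1-(1+b)y}{\sqrt{(1+b)(2-(1+b)y)}}\,dt .$$
For $b=\frac12$ the integrand, multiplied by $\sqrt3$, is $2(1-\frac34y)^{1/2}-(1-\frac34y)^{-1/2}$. This function of $y$ is strictly concave and takes the values $1$ and $-1$ at $y=0$ and $y=1$. It therefore exceeds $1-2y=\cos 2t$ for $0<y<1$, and so $X(\frac12)>0$.

Fix $b>\frac12$ with $X(b)>0$. The arc, its mirror image in $x=0$ and a segment of $z=0$ then bound a compact Jordan region $Q$. Along the arc the inner normal is $(-\sin\vartheta,-\cos\vartheta)$ and the curvature is $\vartheta'$. For small $\tau>0$ define the solid ring
$$V=\{(p,z):\ \tau^{-1}(|p|-1,z)\in Q\}.$$
On $\partial V$, the Euclidean principal curvature along the parallels stays bounded as $\tau\to0$, and the height is at most $\tau$. Thus \eqref{conf} gives, uniformly and in terms of the unscaled profile,
$$H_{\partial V}=z\vartheta'-2\cos\vartheta+O(\tau)=2b+O(\tau).$$
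Take $h=b+\frac12<2b$ and $\tau$ small. Then the closure $T$ of $\oH\setminus V$ has the required properties, with $w=\tau X(b)$.
\end{proof}

We call any image of $T$ by an isometry a {\it tube}, and we call the image of the geodesic in (iii) its {\it axis}.

\subsection{The curve at infinity}

Write $p=e^{s+i\theta}$. For $a,\delta\in(0,1)$, to be chosen, let
\begin{equation}\label{defphi}
G(s)=1-\delta-(s/a)^4,\qquad \phi=e^s\big(G(s)-\cos\theta\big),\qquad \Omega=\{p\neq0:\ \phi(p)>0\}.
\end{equation}
If $\cos\theta_0=1-\delta$ with $0<\theta_0<\pi/2$, then $\Omega$ is described by
$$\theta_0<\theta<2\pi-\theta_0,\qquad |s|<a(1-\delta-\cos\theta)^{1/4}.$$
It is a Jordan domain shaped like the letter C. Its closure lies in $\{|s|<2a\}$ and misses the ray $[0,\infty]$. We write $\gamma=\partial\Omega$ and $\Omega'=\hC\setminus\overline\Omega$, and $D$ denotes Euclidean derivatives.

\begin{lema}\label{phi}
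For all $a,\delta\in(0,1)$,
\begin{equation}\label{E}
\E:=\tfrac12|D\phi|^2I-\phi\,D^2\phi\quad\text{is positive definite on }\overline\Omega .
\end{equation}
In particular $D\phi\ne0$ on $\gamma$, and $\gamma$ is a smooth curve.
\end{lema}

\begin{proof}
Put $\psi=G-\cos\theta$. Since $\phi=|p|\,G(\log|p|)-{\rm Re}\,p$ is the sum of a radial function and a linear one, in the orthonormal polar frame we have
$$D\phi=(\psi+G',\ \sin\theta),\qquad \phi\,D^2\phi=\psi\ {\rm diag}(G'+G'',\ G+G').$$
Hence $\E$ is diagonal. Using $\psi^2-2\psi G=\cos^2\theta-G^2$, its entries are
$$\E_{22}=\tfrac12\big(1-G^2+G'^2\big),\qquad \E_{11}=\E_{22}+\psi\,(G-G'').$$
On $\overline\Omega$ we have $-1\le G<1$, and $G'\ne0$ where $G=-1$. So $\E_{22}>0$. Moreover $\psi\ge0$ and $G-G''=1-\delta+a^{-4}s^2(12-s^2)>0$ there, so $\E_{11}>0$.
\end{proof}

We now fix the parameters. Let $T^-=T$, with axis $\alpha^-$. Choose $a$ so small that $\{|s|\le2a\}$ misses the trace of $T^-$. That trace then lies in $\Omega'$ for every $\delta$.

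Let $\rho=a^2/32$. On the two open discs of radius $\rho$ centred at $1\pm i\rho$ we have
$$|p-1|^2<2\rho\,|{\rm Im}\,p|,\qquad |s|\le2|p-1|,\qquad |{\rm Im}\,p|\le2|\sin\theta| .$$
Consequently, on these discs,
\begin{equation}\label{discs}
s^4<256\rho^2\sin^2\theta\le a^4(1-\cos\theta).
\end{equation}
Consider the concentric closed discs of radius $\rho'<\rho$. As $\rho'$ varies, the distance between the hyperbolic planes that they bound takes every positive value. So for one value of $\rho'$ they are the trace of a tube $T^+$. Its axis $\alpha^+$ is the common perpendicular of the two planes, a semicircle with ends $1\pm i\rho''$ in the discs. By \eqref{discs} and compactness, we can fix $\delta$ so small that the trace of $T^+$ lies in $\Omega$.

Let $\lambda^-$ be the loop in $\oH$ formed by $\alpha^-$ and the ray $[0,\infty]\subset\Omega'$. Let $\lambda^+$ be the loop formed by $\alpha^+$ and an arc of $\Omega$ joining its ends. The loop $\lambda^-$ bounds the vertical quarter-plane over $[0,\infty]$. The loop $\lambda^+$ meets this quarter-plane only at the top of $\alpha^+$, and does so transversally. Therefore
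\begin{equation}\label{link}
\lambda^-\text{ and }\lambda^+\text{ have linking number }\pm1\text{ in }\re^3\cup\{\infty\}.
\end{equation}

\subsection{The surface}

Let $\gamma(\sigma)$ be an arc length parametrization of $\gamma$.

\begin{prop}\label{model}
There are $\kappa\in[\frac12,1)$, $z_0>0$ and a properly embedded plane $S_0\subset\Hy$ with $|k_i|\le\kappa$, such that $S_0\cup\gamma$ is compact and $S_0\cap\{z\le z_0\}=\gamma\times(0,z_0]$.
\end{prop}

\begin{proof}
Consider the Euclidean graph $z=\varepsilon\phi(p)$ over $\Omega$, with the upward normal. The function $\phi$ is smooth on the compact set $\overline\Omega$. So \eqref{conf} shows that, uniformly on $\Omega$,
$$k_i=1-\varepsilon^2\E_{ii}+O(\varepsilon^4).$$
By Lemma \ref{phi} we can fix $\varepsilon$ so that $\sup|k_i|<1$.

It remains to make the surface vertical near $\gamma$. Let $n(\sigma)$ be the inner unit normal of $\gamma$. For small $z$ the graph has a parametrization
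$$Y(\sigma,z)=\big(\gamma(\sigma)+f(\sigma,z)\,n(\sigma),\ z\big),\qquad f=z\,m(\sigma,z),$$
with $m$ smooth up to $z=0$. Fix a smooth $\chi:\re\to[0,1]$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. For small $\eta>0$, replace $f$ by
$$z\,m(\sigma,z)\,\chi\big(\eta\log(\eta/z)\big).$$
Nothing changes for $z\ge\eta$, and the new surface is the vertical cylinder for $z\le z_0:=\eta e^{-1/\eta}$. For $z\le\eta$ we have, with $C$ independent of $\eta$,
$$|Y_\sigma-(\gamma',0)|\le C\eta,\qquad Y_z=(f_zn,1),\quad |f_z|\le C,\qquad z\,|D^2Y|\le C\eta .$$
Hence $z\,k_i^e=O(\eta)$. Since $\nu$ is orthogonal to $Y_z$, we also have $|\nu_z|\le C/\sqrt{1+C^2}<1$. By \eqref{conf}, $\sup|k_i|<1$ if $\eta$ is small. The surface is complete, so it is embedded by Lemma \ref{epstein}.
\end{proof}

\section{Passing to a closed surface}\label{closing}

\begin{prop}\label{close}
Let $Z\subset\oH\setminus\gamma$ be compact. For every sufficiently large genus there is a nearly Fuchsian manifold $\oM=\Hy/\Gamma$, with a surface $S=\widetilde S/\Gamma$ of that genus and $|k_i|\le\kappa$, such that:
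\begin{itemize}
\item[(i)] the translates of $Z$ by $\Gamma$ are pairwise disjoint;
\item[(ii)] $\widetilde S$ coincides with $S_0$ in a neighbourhood of $Z$;
\item[(iii)] $Z\cap\Omega\subset\Omega^+$ and $Z\cap\Omega'\subset\Omega^-$.
\end{itemize}
\end{prop}

\begin{proof}
After enlarging $Z$, we may assume that $Z\cap\Omega$ and $Z\cap\Omega'$ are connected, and that $Z$ contains an arc which joins them through $\Hy$ and crosses $S_0$ once, transversally. Let $L$ be a large even integer. All constants below are independent of $L$.

\smallskip\noindent{\bf An inscribed polygon.}
For small $\ell>0$, the first $\sigma'>\sigma$ with $|\gamma(\sigma')-\gamma(\sigma)|=\ell$ depends continuously on $(\sigma,\ell)$, and $\ell\le\sigma'-\sigma\le\ell+C\ell^2$. Iterate this map $L$ times, starting from $\sigma_0=0$. By the intermediate value theorem, for some $\ell\le\ell':={\rm length}(\gamma)/L$ the iterates go around $\gamma$ exactly once. This gives an equilateral polygon with side $\ell$ and vertices $p_j=\gamma(\sigma_j)$, $j\in\mathbb Z/L$.

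Put $t_j=j\ell'$. Then $\ell'=\ell+O(\ell^2)$ and $\sigma_j=t_j+O(\ell)$. So the piecewise affine parametrization $P$ of the polygon with $P(t_j)=p_j$ satisfies
\begin{equation}\label{P}
|P-\gamma|+|P'-\gamma'|\le C\ell .
\end{equation}

\smallskip\noindent{\bf A surface spanning the polygon.}
Let $\omega\ge0$ be smooth, even, supported in $[-\frac1{10},\frac1{10}]$ and of integral $1$. Define
$$q(\sigma,z)=\int P(\sigma-zy)\,\omega(y)\,dy-\gamma(\sigma).$$
Split $P=\gamma+(P-\gamma)$. The contribution of $\gamma$ to $q$ is a fixed smooth function that vanishes to second order at $z=0$. By \eqref{P}, the contribution of $P-\gamma$ and its first derivatives are $O(\ell)$, and its second derivatives are $O(\ell/z)$. Thus, for $z\le2\sqrt\ell$,
$$|q|\le C\ell,\qquad |Dq|+z\,|D^2q|\le C\sqrt\ell .$$
The same bounds hold for $\widehat q=\chi(z/\sqrt\ell-1)\,q$. Replace the part $z\le2\sqrt\ell$ of $S_0$, which is a vertical cylinder, by
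$$Y(\sigma,z)=\big(\gamma(\sigma)+\widehat q(\sigma,z),\ z\big).$$
On this part $\nu_z$ and $z\,k_i^e$ are $O(\sqrt\ell)$, and hence so are the $k_i$. The resulting complete surface $S_1$ satisfies $|k_i|\le\kappa$, and it is embedded by Lemma \ref{epstein}.

On $[t_{j-1},t_{j+1}]$, the map $P-p_j$ is positively homogeneous of degree one in $\sigma-t_j$. Therefore, on the rectangle
$$R_j=\{|\sigma-t_j|<\tfrac9{10}\ell',\ 0<z<\ell'\},$$
the map $Y-(p_j,0)$ is positively homogeneous of degree one in $(\sigma-t_j,z)$. In other words, {\it $Y(R_j)$ is an open piece of a Euclidean cone with vertex $(p_j,0)$.}

\smallskip\noindent{\bf The mirrors.}
Let $B_j\subset\oH$ be the closed Euclidean half-ball with centre $(p_j,0)$ and radius $\ell/\sqrt2$, and let $\Pi_j$ be the hyperbolic plane that bounds it. Consecutive planes meet at right angles. For large $L$, non-consecutive half-balls are disjoint, because $\gamma$ is smooth and embedded. Let $\mathcal O=\oH\setminus\bigcup_jB_j$, and let $\mathcal P$ be the closure of $\mathcal O\cap\Hy$ in $\Hy$.

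By Poincar\'e's polyhedron theorem, the reflections $\iota_j$ in the planes $\Pi_j$ generate a discrete group $\mathcal G$ with fundamental polyhedron $\mathcal P$ and defining relations $\iota_j^2=(\iota_j\iota_{j+1})^2=1$. The translates of $\mathcal O$ by $\mathcal G$ are pairwise disjoint.

For $z\le\ell'$ we have $|Y-(P,z)|\le C\ell^{3/2}$. Also $|P(\sigma)-p_j|\ge\frac8{10}\ell$ when $\sigma$ is at distance at least $\frac9{10}\ell'$ from $t_j$. Hence $S_1\cap B_j\subset Y(R_j)$. On $R_j$, the differential of $Y$ is within $O(\sqrt\ell)$ of a constant linear isometry. So, after rescaling by $1/\ell$, the set $Y^{-1}(B_j)$ is $C^1$-close to the round half-disc of radius $1/\sqrt2$ centred at $t_j/\ell$. These half-discs cover a neighbourhood of $z=0$, and the boundary arcs of two consecutive ones cross exactly once. It follows that $\mathcal D=S_1\cap\mathcal P$ is a compact disc with $L$ sides, one on each $\Pi_j$.

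\smallskip\noindent{\bf The closed surface.}
The inversion $\iota_j$ preserves every ray from $(p_j,0)$. So it preserves the germ of $S_1$ at each point of $S_1\cap\Pi_j$, and it fixes the normal there. Thus, at each $x\in\partial\mathcal D$, the germ of $S_1$ is invariant under the stabilizer of $x$ in $\mathcal G$. This means that
$$\widetilde S:=\mathcal G\cdot\mathcal D$$
coincides with $S_1$ near $x$. Hence $\widetilde S$ is a smooth, connected, properly embedded surface with $|k_i|\le\kappa$, and $\mathcal G$ preserves each of its sides.

Map $\mathcal G$ onto $(\mathbb Z/2)^2$ by sending $\iota_j$ to $(1,0)$ for even $j$ and to $(0,1)$ for odd $j$. Let $\Gamma$ be the kernel. It preserves the orientation. It is torsion-free, because the stabilizers of the points of $\mathcal P$ inject into $(\mathbb Z/2)^2$. The closed orientable surface $S=\widetilde S/\Gamma$ is tiled by four copies of $\mathcal D$, with $2L$ edges and $L$ vertices, so its genus is $L/2-1$. By Lemma \ref{epstein}, $\Hy/\Gamma$ is nearly Fuchsian.

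The half-balls and the modified part of $S_0$ lie within Euclidean distance $C\sqrt\ell$ of $\gamma$. So for large $L$ we have $Z\subset\mathcal O$, and (i) and (ii) hold. The connected sets $Z\cap\Omega$ and $Z\cap\Omega'$ miss $\Lambda$, and they are joined by an arc that crosses $\widetilde S$ once. They therefore lie in different components of $\hC\setminus\Lambda$, which we label as in (iii).
\end{proof}

We now choose $Z$. Let $r_0$ be the signed distance to $S_0$, positive on the side of $\Omega$. The part of $T^-$ in $\{r_0\ge0\}$ is a compact subset of $\Hy$, because the trace of $T^-$ misses $\overline\Omega$. So there is a smooth compactly supported function $u^-\ge0$ on $S_0$ whose graph $r_0=u^-$ is disjoint from $T^-$. In the same way, there is a smooth compactly supported $u^+\le0$ whose graph is disjoint from $T^+$.

Next take two small discs tangent to $\gamma$ at the same point, one on each side, and shrink them slightly. This gives closed round discs $\Delta^+\subset\Omega$ and $\Delta^-\subset\Omega'$ whose hyperbolic planes $\Pi^\pm$ satisfy
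\begin{equation}\label{near}
{\rm dist}(\Pi^+,\Pi^-)<h-1 .
\end{equation}

Let $Z$ be the union of $T^\pm$, $\lambda^\pm$, $\Delta^\pm$ and the normal segments that join the supports of $u^\pm$ to the respective graphs. {\it From now on, $\oM$ is any of the manifolds given by Proposition \ref{close} for this $Z$.} By (i), we may identify $T^\pm\cap\Hy$ and $\alpha^\pm$ with their images in $\oM$.

\section{Non-uniqueness of minimal surfaces}\label{secmin}

Let $\oM_d$ be a connected $d$-sheeted covering of $\oM$. It is nearly Fuchsian, with the same $\kappa$ and the same $\Lambda$. Its compactification contains $d$ disjoint copies $Z_1,\dots,Z_d$ of $Z$. We denote their tubes by $T_j^\pm$ and their axes by $\alpha_j^\pm$.

\begin{lema}\label{meets}
For each $j$, every fibre of $\oM_d$ meets $\alpha_j^-\cup\alpha_j^+$.
\end{lema}

\begin{proof}
Suppose that a fibre misses both axes. After conjugating the group of $\oM_d$ in $\Gamma$, we may assume that the preimage of the fibre in $\Hy$ misses $\alpha^-$ and $\alpha^+$. By Proposition \ref{close}(iii), the loop $\lambda^-$ then lies on the negative side and $\lambda^+$ lies on the positive side. The negative side is simply connected, so $\lambda^-$ can be contracted in the complement of $\lambda^+$. This contradicts \eqref{link}.
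\end{proof}

\begin{teor}\label{many}
The manifold $\oM_d$ contains at least $2^d$ different stable minimal fibres, and $\oM$ contains two disjoint ones.
\end{teor}

\begin{proof}
Let $e=(e_1,\dots,e_d)$ be a choice of signs. On the lift of $S$ to $\oM_d$, define $u_e$ to be $u^{e_j}$ in $Z_j$ and $0$ elsewhere. By Proposition \ref{close}(i) and (ii), $u_e$ is smooth, and its graph $S_e$ meets $Z_j$ in a copy of the part of the graph of $u^{e_j}$ that lies in $Z$. Hence $S_e$ is a fibre disjoint from all the tubes $T_j^{e_j}$.

Take $R>\max|u^\pm|$ with $\tanh R>\kappa$. By Sard's theorem we can also arrange that $\{r=\pm R\}$ is transverse to the boundaries of the tubes. Define
\begin{equation}\label{We}
W_e=\{|r|\le R\}\setminus\bigcup_j{\rm int}\,T_j^{e_j}.
\end{equation}
All the faces of $W_e$ have $H>0$, and its interior contains $S_e$. The components of its complement are unbounded, since the interior of each tube is connected and unbounded. By Lemma \ref{exist}, $W_e$ contains a stable minimal fibre $\Sigma_e$. If $e_j\ne e_j'$ for some $j$, then $W_e\cap W_{e'}$ misses both $\alpha_j^-$ and $\alpha_j^+$, so by Lemma \ref{meets} it contains no fibre. Thus the $2^d$ surfaces $\Sigma_e$ are different.

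For the second assertion, take $d=1$ and let $\Sigma'$ be the minimal fibre just obtained that misses $\alpha^+$. By Lemma \ref{meets} it meets $\alpha^-$. Perturb $T^-$ slightly on a compact set, so that its boundary becomes transverse to $\Sigma'$, still has $H<0$ and still encloses $\alpha^-$. Choose $R$ with $\tanh R>\kappa$ and $\Sigma'\cup T^-\subset\{r<R-1\}$. Let $W$ be the part of $\{r\le R\}\setminus{\rm int}\,T^-$ that lies on the closed positive side of $\Sigma'$. Its interior contains the fibre $\{r=R-1\}$, and Lemma \ref{exist} gives a stable minimal fibre $\Sigma''\subset W$. This fibre misses $\alpha^-$, so it is different from $\Sigma'$. It also lies on one side of $\Sigma'$, so the two are disjoint by the strong maximum principle.
\end{proof}

\begin{nota}
If $S$ has genus $g$, the fibres of $\oM_d$ have genus $d(g-1)+1$. So the number of stable minimal fibres grows exponentially with the genus, while $\kappa$ stays fixed. In particular $\Lambda$ bounds a complete surface with $|k_i|\le\kappa$ and also infinitely many stable minimal planes.
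\end{nota}

\section{Non-existence of foliations by constant mean curvature}\label{secfol}

By a {\it foliation by closed surfaces} we mean a homeomorphism $\re\times S\to\oM$ such that the image $\Sigma_t$ of each $\{t\}\times S$ is an embedded $C^2$ surface. We assume no monotonicity of the mean curvature in $t$, so the next result does not follow from Theorem \ref{many} alone.

\begin{teor}\label{nofol}
Every foliation of $\oM$ by closed surfaces has a leaf on which
$$\max H-\min H>1 .$$
In particular, $\oM$ has no foliation by closed surfaces of constant mean curvature.
\end{teor}

\begin{proof}
Let $f:\oM\to\re$ be the continuous proper function with level sets $\Sigma_t$. We may assume that $f\to\pm\infty$ as $r\to\pm\infty$. We take $H$ to be the mean curvature of $\Sigma_t$ as the boundary of $\{f\le t\}$. Suppose that $\max H-\min H\le1$ on every leaf.

The tube $T^-$ reaches only the negative end of $\oM$, and $T^+$ reaches only the positive end. So the values
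$$t^-=\max_{T^-}f,\qquad t^+=\min_{T^+}f$$
are attained. If $t^-<t^+$, an intermediate leaf would miss both tubes, against Lemma \ref{meets}. Hence
\begin{equation}\label{order}
t^+\le t^- .
\end{equation}
The domains $T^+\subset\{f\ge t^+\}$ have a common boundary point. There \eqref{comp} and Lemma \ref{tube} give $-h\ge-H$. Similarly, $H\le-h$ at some point of $\Sigma_{t^-}$. With $c=(h-1)/2>0$, our assumption now gives
\begin{equation}\label{signs}
H\ge2c\ \text{ on }\Sigma_{t^+},\qquad H\le-2c\ \text{ on }\Sigma_{t^-}.
\end{equation}

Lift $f$ to $\Hy$. Let $\varrho^\pm$ be the signed distance to $\Pi^\pm$, negative on the side of $\Delta^\pm$. The boundary of $\{\varrho^\pm\le m\}$ has mean curvature $2\tanh m$. Since $\Lambda$ misses $\Delta^-$, the function $\varrho^-$ tends to $+\infty$ at infinity on $\{f=t^+\}$, so it attains a minimum $m$ there. The connected set $\{\varrho^-<m\}$ misses this surface and accumulates on $\Delta^-\subset\Omega^-$. Therefore it lies in $\{f<t^+\}$. At the minimum point, \eqref{comp} and \eqref{signs} give $\tanh m\ge c$, and so $m>c$. The same argument applies to $\varrho^+$ and $\{f=t^-\}$. We conclude that
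$$\{\varrho^-\le c\}\subset\{f<t^+\},\qquad \{\varrho^+\le c\}\subset\{f>t^-\}.$$
By \eqref{near}, the midpoint $x$ of the common perpendicular of $\Pi^+$ and $\Pi^-$ satisfies $\varrho^\pm(x)<c$. Thus $t^-<f(x)<t^+$, which contradicts \eqref{order}.
\end{proof}

\section{Failure of convergence to a single limit}\label{secflow}

Graphs along normal geodesics need not remain graphs under \eqref{mcf}; see the appendix of \cite{BM}. So we use the level set flow \cite{Il}, which is defined for all time and agrees with the classical solution while the latter exists.

\begin{teor}\label{flow}
There are $R_0,c_0>0$ such that, for every $R\ge R_0$, the mean curvature flows $M_t^\pm$ in $\oM$ of the graphs $r=\pm R$ satisfy
$${\rm dist}(M_t^+,M_{t'}^-)\ge c_0\qquad\text{for all }t,t'\ge0 .$$
In particular they have no common limit, although the two initial surfaces are parallel and both have principal curvatures in $(-1,1)$.
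\end{teor}

\begin{proof}
Let $\Sigma'$ and $\Sigma''$ be the disjoint minimal fibres of Theorem \ref{many}, with $\Sigma''$ on the positive side of $\Sigma'$. Choose $R_0$ so that both lie in $\{|r|<R_0\}$, and put $c_0={\rm dist}(\Sigma',\Sigma'')$. Both are stationary solutions of \eqref{mcf}. By the avoidance principle, $M_t^+$ stays on the positive side of $\Sigma''$ and $M_{t'}^-$ stays on the negative side of $\Sigma'$. So every path from one to the other crosses both $\Sigma'$ and $\Sigma''$.
\end{proof}

\section{Appendix: About closed ambient manifolds}

\begin{teor}\label{closed}
For every $d$ there is a closed hyperbolic $3$-manifold containing a closed embedded incompressible surface which has $|k_i|<1$ and is isotopic to at least $2^d$ different embedded stable minimal surfaces.
\end{teor}

\begin{proof}
Brooks \cite{Br} proved that every convex cocompact Kleinian group has arbitrarily small quasiconformal deformations that are contained in cocompact lattices. Let $\Gamma'\subset\Gamma^*$ be such a deformation of the group of $\oM_d$, with $\Gamma^*$ the lattice. By the Ehresmann--Thurston principle \cite{CEG}, $\widetilde S$ deforms to a $\Gamma'$-equivariant immersion whose data $(g',A')$ are $C^\infty$-close to $(g,A)$. By Lemma \ref{epstein} and \eqref{metric}, $\Hy/\Gamma'$ is nearly Fuchsian and can be identified with $\oM_d$, with a metric that is $C^\infty$-close to the original one on a neighbourhood of the domains \eqref{We}.

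If the deformation is small, the faces of each $W_e$ still have $H>0$, so $W_e$ still contains a stable minimal fibre. These $2^d$ fibres are different, because the absence of fibres in $W_e\cap W_{e'}$ does not depend on the metric.

By Selberg's lemma, $\Gamma^*$ has a torsion-free, orientation preserving subgroup $\Gamma_0^*$ of finite index. Let $\Gamma''=\Gamma'\cap\Gamma_0^*$. The minimal fibres lift to different minimal fibres of $\Hy/\Gamma''$. They remain stable, because a positive first eigenfunction of the Jacobi operator lifts. They all lie in a compact slab $\{|r|\le R\}$, and inside it they are isotopic to the surface $\{r=0\}$, which has $|k_i|<1$.

By Agol's theorem \cite{Ag}, finitely generated subgroups of $\Gamma_0^*$ are separable. By Scott's criterion \cite{Sc}, the slab therefore embeds, isometrically and $\pi_1$-injectively, in a finite covering of $\Hy/\Gamma_0^*$. This covering is the required manifold.
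\end{proof}

\end{document}
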